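# Fault Tolerance in Monotone Cellular Automata with Manufacturing Faults

Claude

*Autonomous unpublished manuscript*

**Abstract:** Toom's theorem says exactly which monotone binary cellular automata on $\mathbf Z^d$ can remember a bit in the presence of transient faults. We prove the corresponding theorem for combined faults, which include manufacturing faults that disable a cell for all time. As in Toom's theorem, the faults are exploited by an adversary and may have any distribution of sufficiently small rate. The necessary and sufficient condition is geometric and decidable, and depends only on the directions in which a half-space of errors recedes. When it holds, the error probability is at most proportional to the fault rate. When it fails, faults of arbitrarily small rate can put every cell permanently in error. For independent faults the condition is still sufficient, and we prove it necessary for a class of automata that includes all planar ones. We deduce that in three or more dimensions, majority voting among any odd number (at least three) of neighbors in general position tolerates combined faults.

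## 1. Introduction

This paper continues the study of manufacturing faults begun by McCann [M1] and by McCann and Pippenger [M2, M3]. In [M3] they determined which regular tessellations can remember a bit by majority voting when some cells are permanently defective. The successful tessellations are all hyperbolic, and the proofs rely on their expansion. Here we consider the Euclidean lattices, which have no expansion, and we allow every monotone transition function. For transient faults this case was settled by Toom [T] in 1980. Our object is the counterpart of his theorem for manufacturing faults.

The automata we consider have a *cell*, with state $0$ or $1$, at each point of $\mathbf Z^d$. An automaton $A$ is given by a finite *neighborhood* $N\subset\mathbf Z^d$ and a monotone, non-constant function $\phi:\{0,1\}^N\to\{0,1\}$. The state of cell $z$ at time $t$ is obtained by applying $\phi$ to the states of the cells $z+a$, $a\in N$, at time $t-1$. We suppose that the bit to be remembered is $0$. Thus all cells are in state $0$ at time $0$, and a cell in state $1$ is *in error*. The bit $1$ is treated by replacing $\phi$ with its dual $\phi^*(x)=1-\phi(1-x)$.

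The *faults* form a random set of *points* $(z,t)$ with $t\ge1$. At these points the state is chosen by an adversary, who knows the entire set. Toom's transient faults of rate $\varepsilon$ may have any distribution for which
$$\Pr[z_i\text{ is at fault at time }t_i\text{ for all }1\le i\le n]\le\varepsilon^n\tag{1.1}$$
whenever the points $(z_i,t_i)$ are distinct. By *combined faults* of rate $\varepsilon$ we shall mean any distribution for which (1.1) holds whenever the *cells* $z_i$ are distinct. The faults of a single cell may then be correlated over time in any way. The model of [M1, M2, M3] is the special case in which each cell independently has a permanent *manufacturing fault* with probability $\beta>0$, and each point independently has a transient fault with probability $\alpha>0$. Its rate is at most $\alpha+\beta$, and we shall call it the model of *independent* combined faults.

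We say that $A$ *retains* $0$ under a class of faults if, for all sufficiently small rates, the probability of error is bounded by a constant less than $1/2$, uniformly over cells, times, distributions and adversaries. It *tolerates* the faults if it retains both $0$ and $1$.

A *zero-set* is a set $Z\subseteq N$ such that $\phi$ vanishes whenever its arguments in $Z$ all vanish. Toom proved that $A$ retains $0$ under transient faults if and only if the convex hulls of its zero-sets have no common point. His theorem has been sharpened and extended in several directions; see Swart, Szabó and Toninelli [S], Gács and Törmä [G3], and Chakraborty and Lee [C]. These results all require the faults to be sparse in time as well as in space. For manufacturing faults, the closest earlier results are those of McCann [M1] (summarized in [M2]). He showed that no monotone binary automaton on $\mathbf Z^2$ tolerates independent combined faults, while a three-dimensional analog of Toom's rule does. Permanent obstacles also appear in the polluted bootstrap percolation of Gravner and McDonald [G5] and Gravner and Holroyd [G4], where the question is one of growth from random seeds.

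We can now describe our results. For a zero-set $Z$, put
$$Z^+=\{u\in\mathbf R^d: u\cdot a>0\text{ for all }a\in Z\},$$
and let $U$ be the union of these open convex cones. A non-zero vector $u$ belongs to $U$ just when a half-space $\{z:u\cdot z\le0\}$ of errors recedes in the absence of faults. The set $U$ has finitely many connected components. A set *cuts* a component if it meets the component without including it. An *enclosure* for a family of components is a convex set, other than $\mathbf R^d$, that includes at least one member of the family and cuts no member. A non-empty family with no enclosure is *linked*. Our main result (Theorem 4.4) is this:

> *A monotone binary automaton on $\mathbf Z^d$ retains $0$ under combined faults if and only if some family of components of $U$ is linked.*

Say that $A$ is *separated* if every component lies in an enclosure for the family of all components. The following table shows which automata retain $0$.

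| | Combined faults | Independent combined faults |
|---|---|---|
| Some family is linked | yes | yes |
| $A$ is separated | no | no |
| Neither | no | not decided here |

The last row is empty for $d\le2$. Our negative result for that row uses manufacturing faults with a finite range of dependence, which is why one entry remains undecided.

Our negative results use the "pier-supported bridges" of [M3], and show that these are the only obstruction. To build a bridge for an arbitrary rule, we hang a large polytope from cones whose apexes are at faults, and hang the faces of these cones from smaller cones. The use of directions to classify monotone rules, and the rounding of polytopes so that lattice effects do no harm, have precedents in Toom [T] and in Bollobás, Smith and Uzzell [B1].

Our positive results cannot use Toom's counting argument, which needs successive faults at one cell to be separate unlikely events. Instead we trace an error backward in time and steer the trace around the faults. Clusters of faults are sorted by size in the manner of Gács [G1]. (Bramson and Gray [B2] used a renormalization of this general kind for transient faults.) The new point is that a linked family is just what is needed to pass a permanent obstacle and then resume one's course.

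Section 2 contains the geometric facts we need. The negative results are in Section 3 and the positive results in Section 4. In Section 5 we apply them to planar automata, to majority voting and to reliable computation.

## 2. Receding Directions

This section contains three lemmas, none of which involves faults. The first two will be used in Section 3, and the third in Section 4. Distances in space and in space-time are measured in the maximum norm $|\cdot|$, and we put $\Lambda=1+\max_{a\in N}|a|$.

Each component of $U$ is a union of cones $Z^+$. These cones are open and the component is connected, so a set that cuts none of them does not cut the component. Note also that a component whose convex hull contains the origin forms a linked family by itself: the hull is an open convex cone, and so must be $\mathbf R^d$.

*Lemma 2.1:* Suppose that no family is linked. Then there are non-empty finite sets $Y_1,\ldots,Y_m\subset\mathbf Z^d\setminus\{0\}$, with $m\ge0$, such that the cones
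$$Q_j=\{u:u\cdot y<0\text{ for all }y\in Y_j\}$$
are non-empty, cover $U$, and satisfy
$$U\cap\partial Q_j\subseteq Q_1\cup\cdots\cup Q_{j-1}.\tag{2.1}$$
If $A$ is separated, they can be chosen so that $U\cap\partial Q_j=\emptyset$ for all $j$.

*Proof:* If a family has an enclosure, let $Q$ be the convex hull of the members it includes. Then $Q$ is again an enclosure, and is an open cone. Each member is either included in the open set $Q$ or is an open set disjoint from $Q$, so no member meets $\partial Q$. The closure of each cone $Z^+$ is generated by finitely many integer vectors, and hence so is the closure of $Q$. An open convex set is the interior of its closure, and $Q\ne\mathbf R^d$, so $Q$ has the form stated in the lemma.

Start with the family of all components, choose such an enclosure $Q_1$, and discard the components it includes. Choose $Q_2$ for the remaining family, and continue until no component remains. A component meeting $\partial Q_j$ must have been discarded before step $j$, which gives (2.1). If $A$ is separated, we may instead choose each $Q_j$ as an enclosure for the family of all components. ∎

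The first paragraph of this proof shows that only finitely many rational polyhedral cones need be tested as enclosures. Thus one can decide from $\phi$ whether a linked family exists.

We turn next to the rounding of cones. Let $G\subset\mathbf Z^d$ be a finite set with $G=-G$. For $u\in\mathbf R^d$, let $\Gamma(u)$ be the convex cone generated by $\{g\in G:u\cdot g\le0\}$, and put $\Gamma(u,r)=\{b\in\Gamma(u):|b|\le r\}$. By Carathéodory's theorem, each $b\in\Gamma(u)$ is a non-negative combination of linearly independent generators. Hence there is an integer $\gamma\ge1$, depending only on $G$, such that the coefficients can be taken to be at most $\gamma|b|$. Put
$$D_r=\Bigl\{\sum_{g\in G}\lambda_g g:|\lambda_g|\le\gamma r\Bigr\},\qquad\mu=\gamma\sum_{g\in G}|g|,$$
so that every point of $D_r$ has norm at most $\mu r$.

*Lemma 2.2:* Let $V$ be a finitely generated convex cone, possibly $\{0\}$, and let $z\in V+D_r$. Then there are $w\in V$ and $u\in\mathbf R^d$ such that $u\cdot w=0$, $u\cdot w'\le0$ for all $w'\in V$, and
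$$z+\Gamma(u,r)\subseteq w+D_r.$$

*Proof:* Among the representations $z=w+\sum_g\lambda_gg$ with $w\in V$ and $|\lambda_g|\le\gamma r$, choose one minimizing $\frac12\sum_g\lambda_g^2$. This is a convex problem with linear constraints, so the equation has a Lagrange multiplier $u$. That is, the chosen representation minimizes
$$\sum_g\bigl(\tfrac12\lambda_g^2-\lambda_g\,u\cdot g\bigr)-u\cdot w$$
subject only to $w\in V$ and $|\lambda_g|\le\gamma r$. Thus $w$ maximizes $u\cdot w$ over the cone $V$, which gives the first two assertions. Also, $\lambda_g\le0$ whenever $u\cdot g\le0$. Each such $\lambda_g$ can therefore be increased by as much as $\gamma r$ without leaving its range, which gives the third. ∎

Finally, we show how a linked family allows an obstacle to be avoided. Fix a linked family, and let $\mathcal A$ be the set of zero-sets $Z$ for which $Z^+$ is non-empty and lies in a member of the family. For $0\le\delta\le1$, let $Z^\delta$ be the set of points within distance $\delta$ of the convex hull of $Z$. This set is convex, and its points have norm at most $\Lambda$.

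Consider the following game, with parameters $\delta$ and $T\ge1$. A token starts at $x_0\in\mathbf R^d$. In each round the player names a set $Z'\in\mathcal A$. The opponent then chooses a *duration* $\tau\in\{1,\ldots,T\}$ and a *velocity* $w\in(Z')^\delta$, and the token moves from $x$ to $x+\tau w$. The obstacle is at the origin.

*Lemma 2.3:* There are constants $\delta,c\in(0,1]$ and $C>0$ such that the following holds for every $Z\in\mathcal A$. Every point of $Z^\delta$ has norm at least $\delta$. Moreover, whenever $T\le\rho\le|x_0|$, the player has a strategy under which

1. every position $x$ of the token satisfies $|x|\ge c\rho$, and
2. the rounds in which a set other than $Z$ is named have total duration at most $C\rho$.

*Proof:* Decreasing $\delta$ or $c$, or increasing $C$, only weakens the assertions, so we may consider one $Z$ at a time. The first assertion holds for small $\delta$, because $Z^+\ne\emptyset$ implies that the convex hull of $Z$ misses the origin.

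Call $u\in\mathbf R^d$ *good* if for every $K>0$ there are $\delta,c,C$ such that the player can achieve (1) and (2) whenever
$$T\le\rho\le u\cdot x_0\quad\text{and}\quad|x_0|\le K\rho.$$
We make three observations, in which $\|u\|$ denotes the sum of the absolute values of the coordinates of $u$.

First, every $u\in Z^+$ is good. Choose $\delta$ so that $u\cdot w\ge0$ on $Z^\delta$, and always name $Z$. Then $u\cdot x$ never decreases, so $|x|\ge\rho/\|u\|$.

Second, the good vectors form a convex set. If $u$ is a convex combination of $u_1$ and $u_2$, then $u\cdot x_0\ge\rho$ implies $u_1\cdot x_0\ge\rho$ or $u_2\cdot x_0\ge\rho$.

Third, if $Z'\in\mathcal A$ and some $u_0\in(Z')^+$ is good, then every $u\in(Z')^+$ is good. Choose $\delta,\eta>0$ so that $u\cdot w\ge0$ and $u_0\cdot w\ge\eta$ on $(Z')^\delta$. Name $Z'$ until $u_0\cdot x\ge\rho$. Meanwhile $u\cdot x\ge\rho$, so $|x|\ge\rho/\|u\|$. These rounds have total duration at most $C_1\rho$, where $C_1=1+(1+K\|u_0\|)/\eta$, and at their end $|x|\le(K+\Lambda C_1)\rho$. Now follow the strategy for $u_0$, with $K+\Lambda C_1$ in place of $K$, decreasing $\delta$ if necessary.

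The good vectors thus form a convex set that includes one member of the linked family and cuts none. Since the family has no enclosure, every vector is good. In particular the $2d$ vectors $\pm e_i$ are good, and we take constants that serve for all of them with $K=\Lambda+1$.

Given $|x_0|\ge\rho$, the player names $Z$ as long as $|x|>(\Lambda+1)\rho$. A round moves the token by at most $\Lambda\rho$. So if this phase ends, it ends with $\rho\le|x|\le(\Lambda+1)\rho$. Then $u\cdot x\ge\rho$ for one of the vectors $u=\pm e_i$, and the player follows the strategy for that vector. ∎

## 3. Negative Results

Throughout this section we assume that no family is linked, and we take $Y_j$ and $Q_j$ from Lemma 2.1. We let $G$ be a finite symmetric set containing the elements of $N$, the elements of each $Y_j$, and the differences between elements of each $Y_j$.

Let $P$ be the set of cells with manufacturing faults (the *piers*). A cell $z$ is *supported by* a set $K\subseteq\mathbf R^d$ if either $z\in P$, or $\phi$ takes the value $1$ when its arguments $a$ with $z+a\in K$ are all $1$. A *bridge* is a finite set of cells that supports each of its members.

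Suppose that transient faults occur independently with probability $\alpha>0$, and independently of $P$. Let the adversary choose state $1$ at every opportunity. With probability $1$, there is a time at which all cells of a given bridge are at fault, and they remain in error from then on. Our task is therefore to place every cell in a bridge.

We shall assemble bridges from finite pieces. Say that a cell $x$ is *$(u,r)$-held* if it belongs to a finite set $W$ of cells, each of which is supported by
$$W\cup\bigl(x+\Gamma(u,r)\bigr).$$
This property is preserved when $r$ increases. If $u\notin U$, then every cell $x$ is $(u,\Lambda)$-held, with $W=\{x\}$. Indeed, $\{a\in N:u\cdot a>0\}$ is not a zero-set, and the remaining elements of $N$ lie in $\Gamma(u,\Lambda)$.

*Lemma 3.1:* If every cell within distance $\mu r$ of a cell $x$ is $(u,r)$-held for every $u$, then $x$ lies in a bridge.

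*Proof:* We may suppose that $x=0$. For each cell $z\in D_r$, Lemma 2.2 with $V=\{0\}$ gives a vector $u$ such that $z+\Gamma(u,r)\subseteq D_r$. Let $W_z$ be a set showing that $z$ is $(u,r)$-held. The union of the sets $W_z$ contains all cells of $D_r$, and so is a bridge containing $0$. ∎

The next lemma passes from the directions on the boundary of $Q_j$ to those inside it. It does so by hanging a rounded cone from a cluster of piers.

*Lemma 3.2:* Suppose that every cell is $(u',r)$-held for every $u'\in\partial Q_j$. Let $u\in Q_j$, and let $y$ maximize $u\cdot y$ over $Y_j$. Let $x$ be a cell and $s\ge0$ an integer such that every cell within distance $2\mu r$ of $x-sy$ belongs to $P$. Then $x$ is $\bigl(u,4\mu(r+s)\bigr)$-held.

*Proof:* Let $V$ be the cone generated by $Y_j$. Since $u\in Q_j$, we have $V\subseteq\Gamma(u)$. Put
$$v=\gamma r\sum_{g\in G}\operatorname{sgn}(u\cdot g)\,g\in D_r.$$
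Comparing coefficients, and using $G=-G$, we see that $D_r-v\subseteq\Gamma(u)$. Put $p=x-sy-v$ and
$$K=p+\{w\in V:|w|\le\mu s\}+D_r.$$
The set $K$ is bounded, and it contains $x=p+sy+v$.

We first show that
$$p+w+D_r\subseteq x+\Gamma(u)\qquad\text{if }w\in V\text{ and }|w|>\mu s.\tag{3.1}$$
Write $w$ as a non-negative combination of elements of $Y_j$. Some $y'\in Y_j$ has coefficient greater than $s$, so $w-sy'\in V$. We also have $y'-y\in G$ and $u\cdot(y'-y)\le0$. Hence
$$w-sy=(w-sy')+s(y'-y)\in\Gamma(u).$$
Since $p+w+D_r=x+(w-sy)+(D_r-v)$, this proves (3.1).

Now let $z$ be a cell in $K$. Applying Lemma 2.2 to $z-p$, we obtain $w\in V$ and a vector $u'$ such that
$$z+\Gamma(u',r)\subseteq p+w+D_r.\tag{3.2}$$
Since $z$ lies in both $K$ and $p+w+D_r$, we have $|w|\le\mu s+2\mu r$.

If $w=0$, then $z$ is within distance $2\mu r$ of $x-sy$. Thus $z\in P$, and we put $W_z=\{z\}$.

If $w\ne0$, then $u'\notin Q_j$, because $u'\cdot w=0$. But $u'$ is non-positive on $V$, so $u'\in\partial Q_j$. We let $W_z$ be a set showing that $z$ is $(u',r)$-held. When $|w|\le\mu s$, the set (3.2) lies in $K$. Otherwise it lies in $x+\Gamma(u)$ by (3.1), and its points are within distance $|w|+s|y|+2\mu r\le4\mu(r+s)$ of $x$.

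Let $W$ be the union of the sets $W_z$. It is finite and contains every cell of $K$, including $x$. Each of its members is supported by $W\cup\bigl(x+\Gamma(u,4\mu(r+s))\bigr)$. ∎

To use this lemma repeatedly, we need a sparse random set in which the required clusters are never far away.

*Lemma 3.3:* Let $y\in\mathbf Z^d\setminus\{0\}$, let $h\ge0$ be an integer, and let $0<\beta<1$. There are an integer $S$ and a random set $P'$ of cells, with a finite range of dependence, having the following properties. For every finite set $B$ of cells, $\Pr[B\subseteq P']\le\beta^{|B|}$. For every cell $x$, there is always an integer $0\le s\le S$ such that all cells within distance $h$ of $x-sy$ belong to $P'$.

*Proof:* Partition $\mathbf Z^d$ into segments of the form $\{z,z+y,\ldots,z+(n-1)y\}$. Choose one *center* in each segment, uniformly and independently. Let $P'$ consist of the cells within distance $h$ of a center. The range of dependence is finite, and the second property holds with $S=2n$.

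Any finite set $B$ includes a set $B'$ of at least $|B|/(4h+1)^d$ cells whose mutual distances exceed $2h$. If $B\subseteq P'$, the cells of $B'$ are within distance $h$ of distinct centers. Any $k$ distinct cells are all centers with probability at most $n^{-k}$. Therefore
$$\Pr[B\subseteq P']\le\bigl((2h+1)^d/n\bigr)^{|B'|}.$$
This is at most $\beta^{|B|}$ if we choose $n$ so that $(2h+1)^d/n\le\beta^{(4h+1)^d}$. ∎

*Theorem 3.4:* Suppose that no family is linked. For every $\varepsilon>0$, there are combined faults of rate $\varepsilon$ under which, with probability $1$, the adversary can keep each cell in error from some time onward.

*Proof:* We may suppose that $\varepsilon<1$. Put $\alpha=\beta=\varepsilon/2$ and $q=|Y_1|+\cdots+|Y_m|$. We define integers $r_0\le\cdots\le r_m$ and independent random sets as follows. Let $r_0=\Lambda$. Given $r_{j-1}$, take for each $y\in Y_j$ a set $P_{j,y}$ from Lemma 3.3, with $h=2\mu r_{j-1}$ and with $\beta/q$ in place of $\beta$. Let $S_j$ be the largest of the resulting integers $S$, and put $r_j=4\mu(r_{j-1}+S_j)$.

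Let $P$ be the union of these $q$ sets. Summing over the ways of assigning each cell of $B$ to one of them gives $\Pr[B\subseteq P]\le\beta^{|B|}$. Add independent transient faults with probability $\alpha$. Summing over the type of fault at each cell shows that (1.1) holds for distinct cells, with $\alpha+\beta=\varepsilon$.

We claim that every cell is $(u,r_j)$-held whenever $u\notin U$ or $u\in Q_1\cup\cdots\cup Q_j$. We have seen this for $j=0$. By (2.1), the claim for $j-1$ covers every direction in $\partial Q_j$, so Lemma 3.2 gives the claim for $j$. The cones $Q_j$ cover $U$, so every cell is $(u,r_m)$-held for every $u$. By Lemma 3.1, every cell lies in a bridge. ∎

If $A$ is separated, Lemma 3.2 need not be iterated, and independent faults suffice.

*Theorem 3.5:* Suppose that $A$ is separated. Under independent combined faults with any $\alpha,\beta>0$, the adversary can with probability $1$ keep each cell in error from some time onward.

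*Proof:* Choose the $Q_j$ with $U\cap\partial Q_j=\emptyset$. Then every cell is $(u',\Lambda)$-held for every $u'\in\partial Q_j$, whatever $P$ may be.

Let $r$ be large. For a cell $x$ and $y\in Y_1\cup\cdots\cup Y_m$, consider the cubes of radius $2\mu\Lambda$ centered at $x-sy$, for $0\le s\le r/(4\mu)-\Lambda$. A number of them proportional to $r$ are pairwise disjoint, and each lies in $P$ with the same positive probability. So the probability that none lies in $P$ is exponentially small in $r$.

There are $O(r^d)$ pairs $(x,y)$ with $x$ within distance $\mu r$ of a given cell. With probability tending to $1$ as $r\to\infty$, each of these pairs has a cube in $P$. In that event Lemma 3.2 shows that all these cells $x$ are $(u,r)$-held for every $u$, and Lemma 3.1 places the given cell in a bridge. Thus with probability $1$ every cell lies in a bridge. ∎

## 4. Positive Results

We now assume that there is a linked family, and take $\mathcal A$, $\delta$, $c$ and $C$ from Lemma 2.3. We shall use just one property of the automaton. If $z$ is in error but not at fault at time $t$, and $Z$ is any zero-set, then $z+a$ is in error at time $t-1$ for some $a\in Z$. Thus, in tracing an error backward, we choose the zero-set and an opponent chooses the element, as in the game of Section 2. We shall show that this game can be played on every scale.

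For a positive integer $\lambda$, define $T_0=1$ and
$$T_{k+1}=\lambda2^kT_k,\qquad M_k=4\Lambda T_k,\qquad\rho_k=10M_k/c,\qquad R_k=2\rho_k,\qquad\delta_k=(1-2^{-k})\delta.$$
Fix $\lambda$ so large that, for every $k$,
$$4R_k+2\Lambda C\rho_k\le2^{-k}\delta\,T_{k+1}/12.\tag{4.1}$$
This is possible because the left side is a constant multiple of $T_k$, while the right side is $\lambda\delta T_k/12$. In particular, $T_k\le M_k\le R_k\le T_{k+1}/48$. Note also that $\log T_k=O(k^2)$.

Let $F_0$ be the set of points at which faults occur. Let $F_{k+1}$ consist of those $\xi\in F_k$ for which there is a point $\xi'\in F_k$ such that $|\xi-\xi'|\le2M_{k+1}$ and the *cells* of $\xi$ and $\xi'$ are more than $8M_k$ apart. The last requirement ensures that repeated faults at a single cell are never counted twice.

*Lemma 4.1:* There is a constant $K_0$ such that, under combined faults of rate $\varepsilon$,
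$$\Pr[\xi\in F_k]\le(K_0\varepsilon)^{2^k}$$
for every point $\xi$ and every $k\ge0$.

*Proof:* Let $\{\xi\}$ be the only *$0$-witness* for $\xi$. A *$(k+1)$-witness* for $\xi$ is the union of a $k$-witness for $\xi$ and a $k$-witness for some point $\xi'$, where $|\xi-\xi'|\le2M_{k+1}$ and the cells of $\xi$ and $\xi'$ are more than $8M_k$ apart. If $\xi\in F_k$, then some $k$-witness for $\xi$ consists entirely of faults.

By induction, a $k$-witness for $\xi$ lies within distance $4M_k$ of $\xi$, since $2M_{k+1}+4M_k\le4M_{k+1}$. By a second induction, it consists of $2^k$ points with distinct cells. So by (1.1) it consists of faults with probability at most $\varepsilon^{2^k}$.

The number $n_k$ of $k$-witnesses for a point satisfies $n_0=1$ and $n_{k+1}\le(4M_{k+1}+1)^{d+1}n_k^2$. Hence
$$2^{-k}\log n_k\le(d+1)\sum_{j\ge1}2^{-j}\log(4M_j+1)<\infty,$$
which proves the lemma. ∎

Say that a point $(z,t)$ is *$k$-clear* if, for each $j<k$, there is no $(z',t')\in F_j$ with $|z'-z|\le R_j$ and $|t'-t|\le2T_{j+1}$. Call $(z,t)$ an *error* if $z$ is in error at time $t$.

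*Lemma 4.2:* Let $(z,t)$ be a $k$-clear error with no point of $F_k$ within distance $M_k$, and let $Z\in\mathcal A$. Then there is a $k$-clear error $(z+\tau w,t-\tau)$ with $T_k/3\le\tau\le T_k$ and $w\in Z^{\delta_k}$.

*Proof:* For $k=0$, the point $(z,t)$ is not a fault, so we may take $\tau=1$ and a suitable $w\in Z$. Assume the lemma for $k$, and let $(z,t)$ satisfy its hypotheses for $k+1$.

Let $E$ be the set of points of $F_k$ within distance $M_{k+1}$ of $(z,t)$. Any two of them are within distance $2M_{k+1}$ of each other, and none belongs to $F_{k+1}$. Their cells are therefore within distance $8M_k$ of each other. Let $o$ be one of these cells (or let $o=z$ if $E$ is empty).

We construct a sequence of $k$-clear errors, starting at $(z,t)$, by playing the game of Section 2 with $T=T_k$. The position of the token is the current cell minus $o$. When we name a zero-set, the opponent's reply is the step to a new $k$-clear error supplied by the inductive hypothesis. If $|z-o|\ge\rho_k$, we follow the strategy of Lemma 2.3 for $Z$, with $\rho=\rho_k$. Otherwise we name $Z$ in every round. We stop as soon as the total duration reaches $2T_{k+1}/3$, so it never exceeds $T_{k+1}$.

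We must check that the inductive hypothesis applies in each round, that is, that no point of $F_k$ is within distance $M_k$ of the current point. The current point is within distance $\Lambda T_{k+1}$ of $(z,t)$, so any such point of $F_k$ would belong to $E$. There are two cases.

If $|z-o|\ge\rho_k$, the current cell is at distance at least $c\rho_k=10M_k$ from $o$. It is therefore at distance at least $2M_k$ from the cell of every point of $E$.

If $|z-o|<\rho_k$, the cells of the points of $E$ are within distance $\rho_k+8M_k\le R_k$ of $z$. Since $(z,t)$ is $(k+1)$-clear, the times of these points differ from $t$ by more than $2T_{k+1}$. They therefore differ from the current time by more than $T_{k+1}\ge M_k$. Thus in both cases the construction can continue.

Consider any consecutive rounds, with total duration $\tau$. Replace the velocity by a fixed element of $Z$ in each round in which $Z$ was not named. This changes the total displacement by at most $2\Lambda C\rho_k$. Since $Z^{\delta_k}$ is convex, we conclude that
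$$\text{the displacement is within distance }2\Lambda C\rho_k\text{ of }\tau Z^{\delta_k}.\tag{4.2}$$

Let $\xi_1$ be the first point of the sequence at which the total duration is at least $T_{k+1}/3$, and let $\xi_2$ be the last point. The rounds between them have duration at least $T_{k+1}/3-T_k\ge T_{k+1}/4$. Every point of $Z^{\delta_k}$ has norm at least $\delta$. So by (4.2) and (4.1), the distance between the cells of $\xi_1$ and $\xi_2$ is at least
$$\delta T_{k+1}/4-2\Lambda C\rho_k>4R_k.$$
One of these two points, which we call $\xi$, therefore has its cell more than $2R_k$ from $o$, and so more than $R_k$ from the cell of every point of $E$.

Any point of $F_k$ within $R_k$ of $\xi$ in space and within $2T_{k+1}$ in time would be within distance $M_{k+1}$ of $(z,t)$, and so would belong to $E$. Hence there is no such point, and the $k$-clear error $\xi$ is in fact $(k+1)$-clear.

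Write $\xi=(z+\tau w,t-\tau)$, where $T_{k+1}/3\le\tau\le T_{k+1}$. By (4.2) and (4.1), the distance from $w$ to $Z^{\delta_k}$ is at most
$$6\Lambda C\rho_k/T_{k+1}\le2^{-k-1}\delta=\delta_{k+1}-\delta_k.$$
Thus $w\in Z^{\delta_{k+1}}$, which completes the induction. ∎

*Theorem 4.3:* If some family is linked, there is a constant $K$ such that, under combined faults of rate $\varepsilon\le1/(2K)$, the probability that a given cell is in error at a given time is at most $2K\varepsilon$.

*Proof:* Suppose that an error $(z,t)$ is $k$-clear for every $k$. Then for every $k$, no point of $F_k$ is within distance $M_k$ of it. By Lemma 4.2 there is an error at a time no later than $t-T_k/3$, which is impossible for large $k$.

So if $(z,t)$ is an error, then for some $k$ the set $F_k$ meets a specified box of at most $(2R_k+1)^d(4T_{k+1}+1)$ points. The logarithm of this number is $O((k+1)^2)$. By Lemma 4.1, there is therefore a constant $K$ such that the probability of error is at most
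$$\sum_{k\ge0}(K\varepsilon)^{2^k}\le2K\varepsilon.\qquad∎$$

Combining Theorems 3.4 and 4.3 with the remark following Lemma 2.1, we obtain our main result.

*Theorem 4.4:* A monotone binary automaton on $\mathbf Z^d$ retains $0$ under combined faults if and only if some family of components of $U$ is linked. It tolerates combined faults if and only if this condition holds for both $\phi$ and $\phi^*$. The condition is decidable, and when it holds the probability of error is $O(\varepsilon)$.

## 5. Results for Particular Automata

We give three applications, each valid both for combined faults and for independent combined faults. The first classifies the automata in one and two dimensions. Its final assertion recovers McCann's theorem [M1].

*Proposition 5.1:* For $d\le2$, an automaton retains $0$ if and only if $d=2$ and $U$ includes a sector of angle greater than $\pi$. No monotone binary automaton with $d\le2$ retains both $0$ and $1$.

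*Proof:* The convex hull of such a sector is the whole plane, so its component forms a linked family, and Theorem 4.3 applies. In every other case each component is convex, and is thus an enclosure for the family of all components. Then Theorem 3.5 applies.

Let $U^*$ be the set of receding directions for $\phi^*$. Every zero-set of $\phi$ meets every zero-set of $\phi^*$, so $U$ and $-U^*$ are disjoint. They cannot both include sectors of angle greater than $\pi$. ∎

In higher dimensions the situation is reversed: for majority voting, only a degenerate neighborhood can fail.

*Proposition 5.2:* Let $N\subset\mathbf Z^d$ have an odd number $2k+1\ge3$ of elements, every three of which are linearly independent. Then majority voting over $N$ tolerates combined faults.

*Proof:* Majority voting is self-dual, so it suffices to find a connected subset of $U$ whose convex hull contains the origin. Here $u\in U$ just when at least $k+1$ of the linear forms $u\cdot a$, $a\in N$, are positive. Restrict these forms to a generic three-dimensional subspace $L$, on which every three of them remain independent. On a sphere about the origin in $L$ they vanish along $2k+1$ great circles, no three of which are concurrent. These circles divide the sphere into vertices, edges and faces.

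Call an edge *median* if exactly $k$ forms are positive on it. The median edges are just those that separate a face in $U$ from a face outside $U$. Consider a vertex at which the forms $f$ and $g$ vanish and $p$ of the others are positive. If $p=k-1$, then near the vertex $U$ is the set where $f$ and $g$ are both positive. If $p=k$, it is the set where at least one is positive. In these two cases exactly two median edges meet at the vertex, they lie on different circles, and $U$ is connected near the vertex. For other values of $p$, no median edge meets the vertex. Thus the median edges form disjoint cycles, none contained in a great circle, and each cycle is bordered along its whole length by a single component of $U\cap L$.

The antipodal map permutes the cycles. Take a generic great circle, and a point $u$ on it that lies in a face. Exactly one of $u$ and $-u$ belongs to $U$, so each half of the circle between them crosses median edges an odd number of times. By symmetry, the total number of crossings is congruent to $2$ modulo $4$. But each cycle is crossed an even number of times, and as often as its antipodal image. Hence some cycle is its own antipodal image.

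Consider the component of $U\cap L$ bordering this cycle. If its convex hull missed the origin, it would lie in a closed half-space of $L$ bounded by a plane through the origin. The cycle would lie in that half-space and, by symmetry, in the opposite one. It would then lie in a great circle, a contradiction. ∎

Our last application is to computation. Gács and Reif [G2] simulate a one-dimensional automaton in three dimensions, under transient faults, by applying Toom's rule in each plane. We show that their construction survives manufacturing faults if the planes are made to drift.

*Proposition 5.3:* Every one-dimensional nearest-neighbor cellular automaton can be simulated in real time by a three-dimensional automaton with the same finite set of states. Under combined faults of rate $\varepsilon$, each cell has the wrong state at each time with probability $O(\varepsilon)$.

*Proof:* Let the given automaton have transition function $\psi$, and let $c_t(i)$ be the state of its cell $i$ at time $t$. Cell $(v,i)\in\mathbf Z^2\times\mathbf Z$ of the new automaton starts in state $c_0(i)$. At each step, for $j=1,2,3$, it takes a majority vote among the cells $(v,i+j)$, $(v+e_1,i+j)$ and $(v+e_2,i+j)$, using the first if all three differ. It then applies $\psi$ to the three results. In the absence of faults, its state at time $t$ is $c_t(i+2t)$.

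The departures from this history are dominated by the errors of the monotone binary automaton whose minimal zero-sets are $B\times\{1,2,3\}$, for $B=\{0,e_1\}$, $\{0,e_2\}$ and $\{e_1,e_2\}$. The three corresponding cones all contain $(0,0,1)$, so they lie in one component. They contain $(0,-8,1)$, $(-8,0,1)$ and $(4,4,-1)$, respectively, and
$$(0,-8,1)+(-8,0,1)+2\,(4,4,-1)=0.$$
This component therefore forms a linked family, and Theorem 4.3 applies. ∎

## 6. Conclusion

We have determined, in every dimension, which monotone binary automata on a Euclidean lattice tolerate combined faults. Whenever such an automaton fails, it can be made to fail through a pier-supported bridge.

One case remains open for independent faults: that of an automaton that has no linked family but is not separated. An example on $\mathbf Z^3$ is the automaton with minimal zero-sets $\{e_1,e_3\}$, $\{e_2,e_3\}$ and $\{-e_1,-e_2\}$. One component of $U$ is the convex wedge in which $u_1<0$ and $u_2<0$. The other has as its convex hull the half-space $u_3>0$, which cuts the wedge. By Theorem 3.4, this automaton does not retain $0$ under combined faults. That proof, however, uses the absence of long gaps between piers, and independent faults leave gaps of every length. We do not know whether such gaps can enable the automaton to retain $0$.
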